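\documentclass[11pt]{amsproc}
\usepackage{amsfonts}
\usepackage{amsmath,amstext,amsbsy,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Jack functions of arbitrary shapes]{Jack functions of arbitrary
shapes as products of Jack vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(z)$ be the Jack vertex operator on the rank one lattice, with a
positive integer parameter $\al$. We show that every Jack function
$Q_\la(\al^{-1})$ is, up to a scalar, a single product of modes of $X(z)$
applied to the vacuum. This was known for rectangular and almost rectangular
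shapes. In fact we determine all such products: up to scalars, they are
exactly the homogeneous symmetric functions with rational coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A Schur function of any shape is obtained by applying a product of modes of
one vertex operator to the vacuum \cite{Z}, and the same holds for
Hall--Littlewood functions \cite{J}. For Jack functions the obvious analogue
already fails for shapes with two rows. Cai and Jing \cite{CJ1} therefore
considered a different operator $X(z)=\sum X_kz^{-k}$ on the rank one lattice,
whose contraction is $(z-w)^{2\al}$ for a positive integer $\al$. Their main
theorem states that
\begin{equation}\label{E:CJ}
T(X_{-\la}.e^{-(s+t)h/2})=c\,Q_\la(\al^{-1}),\qquad
\la=((k+1)^s,k^t),\quad t\in\{0,1\},
\end{equation}
where $X_{-\la}=X_{-\la_1}X_{-\la_2}\cdots$, the constant $c$ is nonzero, and
$T$ is the natural map to symmetric functions. The rectangular case goes back
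to Mimachi and Yamada \cite{MY}, and is equivalent to Matsumoto's
hyperdeterminant formula \cite{Ma}.

Formula \eqref{E:CJ} is now known for all $t$, that is, for all almost
rectangular shapes. This is due to Belbachir, Boussicault and Luque \cite{BBL}
in the language of hyperdeterminants, and to Cai \cite{C}, who also treated
Macdonald functions. Other shapes have been reached by using more operators.
Awata, Matsuo, Odake and Shiraishi \cite{AMOS} use screening operators of
$W$-algebras, and the number of bosons grows with the number of distinct parts
of $\la$. The iterative construction of \cite{CJ2} stays in rank one, but each
step applies the adjoint of multiplication by the Jack function built in the
previous step. Neither construction gives a product of modes of $X(z)$.

We prove that the operator $X(z)$ alone suffices. For every positive integer
$\al$ and every partition $\la$ there is a partition $\mu$ with
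\begin{equation}\label{E:intro}
T(X_{-\mu}.1)=c\,Q_\la(\al^{-1}),\qquad c\neq0.
\end{equation}
More generally, any nonzero homogeneous symmetric function with rational
coefficients can take the place of $Q_\la(\al^{-1})$ (Theorem \ref{T:main}).
The left side of \eqref{E:intro} is always homogeneous and rational, so this
determines the set of all products up to scalars. We also explain why the
earlier results stop where they do: in the normalization of \eqref{E:CJ}, a
shape which is not almost rectangular requires a negative entry in the index
vector (Proposition \ref{P:nonnegative}). Our partition $\mu$ comes from a
construction and is in general very long. We do not obtain a closed formula
for it.

The proof has two parts. First, a high power of one mode acts in low degrees
almost as the involution $p_r\mapsto-p_r$, and exactly so when $\al=1$. From
this we deduce that products of modes approximate every linear map, which
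settles the case $\al=1$. Second, for $\al\geq2$ we turn the approximation
into an equality. We use an auxiliary vertex operator that commutes with
$X(z)$ up to a shift of modes. It lets us store arbitrarily many rational
numbers in a single product, and each of them can be adjusted by a computation
in degrees $0$ and $1$.

Section 2 collects the facts on Jack functions that we need. In section 3 we
express products of modes as constant terms, treat nonnegative indices, prove
the approximation result, and derive the main theorem from one further lemma.
That lemma is proved in section 4.

\section{Jack functions}

We use the notation of \cite{M} for partitions, the dominance order, and the
symmetric functions $m_\la$, $e_n$, $p_\la$, $s_\la$. Let
$\Lambda=\mathbb Q[p_1,p_2,\dots]$, let $\Lambda^d$ be its component of degree
$d$, and put $\partial_r=\partial/\partial p_r$ and
$\partial_\mu=\partial_{\mu_1}\partial_{\mu_2}\cdots$. Throughout the paper
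$\al$ is a fixed positive integer. As in \cite{CJ1}, the scalar product is
\[
\langle p_\la,p_\mu\rangle=\delta_{\la\mu}\,\al^{-l(\la)}z_\la .
\]
The Jack functions $P_\la=P_\la(\al^{-1})$ are the orthogonal basis of the form
\begin{equation}\label{E:triangular}
P_\la=m_\la+\sum_{\mu<\la}c_{\la\mu}m_\mu ,
\end{equation}
and $Q_\la=Q_\la(\al^{-1})=P_\la/\langle P_\la,P_\la\rangle$. The tableau
formula shows that $c_{\la\mu}>0$ for all $\mu<\la$; see \cite{S} or
\cite[VI.10]{M}. We have $P_{(1^N)}=e_N$, and the Pieri rule gives
\begin{equation}\label{E:pieri}
P_{(2,1^{N-1})}=e_1e_N-\frac{N+1}{\al N+1}\,e_{N+1}.
\end{equation}

Set
\[
\Omega(z)=\exp\Big(\sum_{r\geq1}\frac{p_rz^r}{r}\Big),\qquad
\Pi_n=\prod_{i=1}^n\Omega(z_i)^\al,\qquad
\Delta_n=\prod_{1\leq i\neq j\leq n}\Big(1-\frac{z_i}{z_j}\Big)^\al .
\]
Let $\CT$ denote the constant term in $z_1,\dots,z_n$. Since $\Delta_n$ is
nonnegative on the unit torus, $\CT(\Delta_n)>0$, and we write
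$\langle F\rangle_n=\CT(F\Delta_n)/\CT(\Delta_n)$. For $l(\la),l(\mu)\leq n$,
Macdonald's orthogonality and norm formulas \cite[VI (10.35)--(10.37)]{M} read
\begin{gather*}
\langle P_\la(z^{-1})P_\mu(z)\rangle_n
=\delta_{\la\mu}\langle P_\la,P_\la\rangle\,\kappa_\la(n),\\
\kappa_\la(n)=\prod_{(i,j)\in\la}\frac{\al(n-i+1)+j-1}{\al(n-i)+j}.
\end{gather*}
Together with the Cauchy identity $\Pi_n=\sum_{l(\mu)\leq n}P_\mu(z)Q_\mu$,
they give the following standard fact (cf. \cite{AMOS}).

\begin{lemma}\label{L:reproduce}
If $l(\la)\leq n$, then
$\langle P_\la(z^{-1})\Pi_n\rangle_n=\kappa_\la(n)P_\la$.
\end{lemma}

Note that $\kappa_\la(n)>0$, that $\kappa_\la(n)\to1$ as $n\to\infty$, and
that $\kappa_\la(n)=1$ when $\al=1$.

\section{Vertex operators and symmetric functions}

\subsection{The space $V$ and products of modes}

For $c\in\mathbb Q$ define operators on $\Lambda$ by
\[
E^c(z)=\Omega(z)^c\exp\Big(-\frac{2c}{\al}\sum_{r\geq1}z^{-r}\partial_r\Big)
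=\sum_{k\in\mathbb Z}E^c_kz^k .
\]
The mode $E^c_k$ has degree $k$. Moving the annihilation parts to the right
gives
\begin{equation}\label{E:normal}
E^{c_1}(z_1)\cdots E^{c_n}(z_n)
=\prod_{i<j}\Big(1-\frac{z_j}{z_i}\Big)^{2c_ic_j/\al}
:E^{c_1}(z_1)\cdots E^{c_n}(z_n):\,,
\end{equation}
where the factors are expanded in powers of $z_j/z_i$ and the colons denote
normal ordering. We write $A(z)=E^\al(z)$ and $A_k=E^\al_k$.

Let $V=\bigoplus_{s\in\frac12\mathbb Z}\Lambda\otimes e^{sh}$, with vacuum
$1=1\otimes e^0$, and let $T(f\otimes e^{sh})=f$. This is the rational form of
the space of \cite{CJ1}, with $h_{-r}=p_r$ and $h_r=\al^{-1}r\partial_r$ for
$r>0$. The Jack vertex operator $X(z)=\sum_kX_kz^{-k}$ is
\[
X(z)(f\otimes e^{sh})=z^{(2s+1)\al}A(z)f\otimes e^{(s+1)h}.
\]
Hence, for $\mu\in\mathbb Z^n$,
\begin{equation}\label{E:XA}
\begin{gathered}
T\big(X_{-\mu_n}\cdots X_{-\mu_1}(f\otimes e^{sh})\big)
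=A_{k_n}\cdots A_{k_1}f,\\
k_i=\mu_i-(2s+2i-1)\al .
\end{gathered}
\end{equation}
We call $A_{k_n}\cdots A_{k_1}$ a \emph{word} of length $n$ and degree
$\sum k_i$. A nonzero $f\in\Lambda$ is \emph{realizable} if it is a rational
multiple of $G.1$ for some word $G$.

For $f\in\Lambda$, let $\tilde f$ be the result of replacing each $p_r$ by
$p_r-2(z_1^{-r}+\cdots+z_n^{-r})$. For a symmetric Laurent polynomial $\psi$
in $n$ variables, define an operator on $\Lambda$ by
\[
\Phi_n(\psi)f=\langle\psi(z^{-1})\,\Pi_n\,\tilde f\,\rangle_n .
\]
For $v\in\mathbb Z^n$, let $m_v$ be the sum of the distinct monomials in the
$S_n$-orbit of $z^v$.

\begin{lemma}\label{L:word}
Let $v\in\mathbb Z^n$ and $k_i=v_i+(n+1-2i)\al$. Then
\[
A_{k_n}\cdots A_{k_1}
=(-1)^{\al n(n-1)/2}\,\frac{\CT(\Delta_n)}{|S_nv|}\,\Phi_n(m_v).
\]
In \eqref{E:XA} this corresponds to $v_i=\mu_i-(n+2s)\al$. In particular the
operators $X_k$ commute with each other.
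\end{lemma}

\begin{proof}
By \eqref{E:normal} and the identity
$(1-u)^{2\al}=(-u)^\al(1-u)^\al(1-u^{-1})^\al$,
\[
A(z_n)\cdots A(z_1)f
=(-1)^{\al n(n-1)/2}\prod_{i=1}^nz_i^{(n+1-2i)\al}\cdot\Delta_n\Pi_n\tilde f .
\]
Take the coefficient of $z^k$. Since $\Delta_n\Pi_n\tilde f$ is symmetric in
the $z_i$, the monomial $z^{-v}$ may be replaced by its average over $S_n$.
\end{proof}

Put $a_r=p_r$ and $a_{-r}=\frac{2r}{\al}\partial_r$ for $r>0$, and put
$\pi_r=z_1^r+\cdots+z_n^r$ for $r\neq0$. The definition of $\tilde f$, and the
identity $r\partial_r\Pi_n=\al\pi_r\Pi_n$ for $r>0$, give
\begin{equation}\label{E:insert}
\Phi_n(\psi\pi_r)=\tfrac12[a_r,\Phi_n(\psi)],\qquad r\neq0 .
\end{equation}
Lemma \ref{L:reproduce} becomes
\begin{equation}\label{E:vacuum}
\Phi_n(P_\la).1=\kappa_\la(n)P_\la,\qquad l(\la)\leq n .
\end{equation}

\subsection{Products with nonnegative indices}

The ``if'' part of the next statement is the result of \cite{CJ1,BBL,C}.

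\begin{proposition}\label{P:nonnegative}
Let $v_1\geq\cdots\geq v_n\geq0$. Then $T(X_{-v}.e^{-nh/2})$ is a multiple of
a Jack function if and only if $v_1-v_n\leq1$. In that case it is a nonzero
multiple of $Q_v$.
\end{proposition}

\begin{proof}
In $n$ variables write $m_v=\sum_{l(\la)\leq n}d_\la P_\la$, where $d_v=1$. By
Lemma \ref{L:word} and \eqref{E:vacuum}, the product is a nonzero multiple of
$\sum d_\la\kappa_\la(n)P_\la$. So it is a multiple of a Jack function exactly
when $m_v=P_v$ in $n$ variables. As the coefficients in \eqref{E:triangular}
are positive, this means that no partition $\la<v$ has at most $n$ parts. If
$v_1-v_n\leq1$, then $v$ is the least partition of its weight with at most $n$
parts. Otherwise, moving a box from a largest entry of $v$ to a smallest one
produces such a $\la$.
\end{proof}

\subsection{Approximation of linear maps}

Call a linear map $\Lambda^D\to\Lambda^d$ \emph{attainable} if it is a limit,
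in $\operatorname{Hom}(\Lambda^D,\Lambda^d)\otimes\mathbb R$, of rational
multiples of words of degree $d-D$. When $\al=1$ we require more, namely that
it be \emph{equal} to such a multiple on $\Lambda^D$. A homogeneous operator
on $\Lambda$ is attainable if its restriction to each $\Lambda^D$ is.
Compositions and rational multiples of attainable maps are attainable.

Let $S$ be the automorphism $p_r\mapsto-p_r$ of $\Lambda$, so that $S^2=1$ and
$Sa_r=-a_rS$. The limit used in the next lemma is an operator form of the
Gaussian limit for traces in circular ensembles \cite{DS,JM}.

\begin{lemma}\label{L:limit}
The operators $S$, $a_r$ and $a_ra_s\pm a_{r+s}$ are attainable, for all
nonzero integers $r,s$ with $r+s\neq0$.
\end{lemma}

\begin{proof}
For $f\in\Lambda$ write $\tilde f=\sum_jf_j'\cdot f_j''(z^{-1})$, where
$f_j',f_j''\in\Lambda$ do not depend on $n$ and $\sum_jf_j'f_j''=Sf$. By
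\eqref{E:vacuum}, $\Phi_n(f_j'').1\to f_j''$ as $n\to\infty$. Hence
$\Phi_n(1)\to S$ on each $\Lambda^D$. Now \eqref{E:insert} gives
\[
\Phi_n(\pi_r)\to a_rS,\qquad
\Phi_n(\pi_r\pi_s-\pi_{r+s})\to(a_ra_s-a_{r+s})S,
\]
where we used that $a_r$ and $a_s$ commute. For $\al=1$ these three limits are
equalities on $\Lambda^D$ once $n$ is large. The polynomials $1$, $\pi_r$ and
$\pi_r\pi_s-\pi_{r+s}=\sum_{i\neq j}z_i^rz_j^s$ are each a multiple of a
single $m_v$. By Lemma \ref{L:word} the three limits are attainable. It
remains to multiply by $S$ on the right or on the left.
\end{proof}

\begin{proposition}\label{P:approx}
Every $\mathbb Q$-linear map $\Lambda^D\to\Lambda^d$ is attainable.
\end{proposition}

\begin{proof}
(1) \emph{The operator $1+cp_r\partial_r$ is attainable for all $r>0$ and
$c\in\mathbb Q$.} We may assume $c\neq0$. Fix a degree $D$ and an integer
$N>D+r$. For $f\in\Lambda^D$,
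\[
(a_Na_{-r}\pm a_{N-r})f=p_N\,a_{-r}f\pm p_{N-r}f .
\]
If $F$ does not involve $p_j$, then the attainable operator
$\partial_j^kp_j^k/k!$ fixes $F$ and multiplies $p_jF$ by $k+1$. Using it for
$j=N$ and $j=N-r$, we can multiply the two summands by arbitrary positive
integers $k_1$ and $k_2$. Applying $a_ra_{-N}+a_{r-N}$ then gives
\[
\frac2\al\Big(\frac{2rN}{\al}k_1\,p_r\partial_r\pm(N-r)k_2\Big)f .
\]
A suitable choice of $k_1$, $k_2$ and the sign proves the claim.

(2) \emph{The map $1+cp_\la\partial_\mu$ on $\Lambda^D$ is attainable for all
$\la,\mu\vdash D$ and $c\in\mathbb Q$.} Put $\xi=p_{D+1}p_{D+2}$ and $N=2D+3$.
Suppose that $f,f'\in\mathbb Q[p_1,\dots,p_D]$, that $0<|j|\leq D$, and that
$s$ and $s+j$ are at least $D+3$. Then
\begin{equation}\label{E:control}
(1-p_s\partial_s)(a_{s+j}a_{-s}+a_j)(p_sf+\xi f')
=\frac{2s}{\al}\,p_{s+j}f+\xi\,a_jf' ,
\end{equation}
and the operator on the left is attainable by (1).

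For $f\in\Lambda^D$, start from $(a_{D+1}a_{D+2}+a_N)f=p_Nf+\xi f$. Apply
\eqref{E:control} with $j=-\mu_1,-\mu_2,\dots$, and then with
$j=\la_1,\la_2,\dots$. The index $s$ goes from $N$ down to $D+3$ and returns
to $N$. We obtain
\[
c_1p_Nf+c_2\,\xi\,p_\la\partial_\mu f ,
\]
where $c_1,c_2\neq0$ do not depend on $f$. An operator
$1+c'p_{D+1}\partial_{D+1}$ changes $c_2$ into any rational number we wish.
Finally, $a_{-D-1}a_{-D-2}+a_{-N}$ replaces $p_N$ and $\xi$ by nonzero
constants. This proves the claim.

(3) On $\Lambda^D$ the operators $p_\la\partial_\mu$ are nonzero multiples of
the matrix units in the power sum basis. So (2) provides all elementary
matrices, including the diagonal ones with a zero entry. By Gaussian
elimination every endomorphism of $\Lambda^D$ is attainable, for every $D$. If
$D\leq d$, any map $\Lambda^D\to\Lambda^d$ is the injection $p_1^{d-D}$
followed by an endomorphism. If $D>d$, it is an endomorphism followed by the
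surjection $\partial_1^{D-d}$.
\end{proof}

\subsection{Jack functions of arbitrary shapes}

For $\al\geq2$ we also need a large supply of functions that are exactly
realizable. It is provided by the following lemma, whose proof occupies
section 4. For a prime $q$, let $\ord_q$ be the $q$-adic valuation.

\begin{lemma}\label{L:family}
Let $\al\geq2$ and $L\geq1$. There are linearly independent
$u_1,\dots,u_{L+1}$ in some $\Lambda^D$, an integer $W\geq2$, and positive
constants $K_0,c_0$ with the following property. If $t_1,\dots,t_{L+1}$ are
positive rational numbers such that
\[
t_{i+1}>K_0t_i\quad\text{and}\quad\ord_q(t_{L+1}/t_i)\geq c_0
\]
for all $1\leq i\leq L$ and all primes $q\mid W$, then $\sum_it_iu_i$ is
realizable.
\end{lemma}

\begin{theorem}\label{T:main}
Let $\al$ be a positive integer. For every partition $\la$ there are a
partition $\mu$ and a nonzero rational number $c$ such that
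\[
T(X_{-\mu}.1)=c\,Q_\la(\al^{-1}).
\]
The same holds with $Q_\la(\al^{-1})$ replaced by any nonzero homogeneous
$f\in\Lambda$.
\end{theorem}

For example, let $\al=1$. The smallest shape which is not almost rectangular
is $(3,1)$, and $T(X_{-10}^4X_{-5}X_{-4}^2.1)$ is a nonzero multiple of
$s_{(3,1)}$. Indeed, by Lemma \ref{L:word} the three factors on the right
produce $s_{(2,1,1)}$, and the other four act on $\Lambda^4$ as
$\Phi_4(1)=S$, both up to scalars.

\begin{proof}
Let $0\neq f\in\Lambda^d$. It suffices to show that $f$ is realizable. Indeed,
\eqref{E:XA} with $s=0$ then gives $T(X_{-\mu}.1)=cf$ for some
$\mu\in\mathbb Z^n$ and $c\neq0$. The $X_k$ commute and $X_{-k}.1=0$ for
$k<\al$. So all $\mu_i\geq\al$, and $\mu$ can be arranged into a partition.

If $\al=1$, apply Proposition \ref{P:approx} to the map
$\Lambda^0\to\Lambda^d$ that sends $1$ to $f$.

Let $\al\geq2$. Use Lemma \ref{L:family} with $L=\dim\Lambda^d+1$. Let
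$\mathcal O$ be the set of vectors $\sum t_iu_i$ with $t_1>0$ and
$t_{i+1}>K_0t_i$ for all $i$. It is open in the span of the $u_i$. Choose a
rational vector $y\in\mathcal O$, put $w=u_1+\cdots+u_L$, and let $U$ be the
span of $u_1,\dots,u_{L-1}$. The vectors $u_1,\dots,u_{L-1},w,y$ are linearly
independent. Hence there is a $\mathbb Q$-linear map $H:\Lambda^D\to\Lambda^d$
such that $H|_U$ is bijective, $Hw=0$ and $Hy=f$.

By Proposition \ref{P:approx} there are rational multiples $G$ of words
arbitrarily close to $H$. For $G$ close to $H$, the map $G|_U$ is bijective,
and we can define the rational vectors
\[
y'=y+(G|_U)^{-1}(f-Gy),\qquad w'=w-(G|_U)^{-1}Gw .
\]
They satisfy $Gy'=f$ and $Gw'=0$, and they tend to $y$ and $w$ as $G\to H$.
Fix $G$ so close to $H$ that $y'\in\mathcal O$ and the first $L$ coordinates
of $w'$ are nonzero. The last coordinate of $w'$ is zero.

Write $y'+W^{-j}w'=\sum t_iu_i$ and let $j\to\infty$. This vector eventually
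lies in $\mathcal O$. Its coordinate $t_{L+1}$ does not depend on $j$, while
$\ord_q(t_i)\to-\infty$ for all $i\leq L$ and $q\mid W$. By Lemma
\ref{L:family} it is realizable for large $j$. Its image under $G$ is $f$, so
$f$ is realizable.
\end{proof}

In the normalization of \eqref{E:CJ} the result takes the following form. It
includes a Frobenius-type formula for all shapes with a single Dyson product.

\begin{corollary}\label{C:frobenius}
For every partition $\la$ there are $n\geq1$, $v\in\mathbb Z^n$ and nonzero
rational numbers $c,c'$ such that $T(X_{-v}.e^{-nh/2})=c\,Q_\la(\al^{-1})$ and
\[
Q_\la(\al^{-1})=c'\sum_{\rho\vdash|\la|}\frac{\al^{l(\rho)}}{z_\rho}
\CT\big(z^{-v}p_\rho(z_1,\dots,z_n)\Delta_n\big)\,p_\rho .
\]
All entries of $v$ can be taken nonnegative if and only if $\la$ has the form
$((k+1)^s,k^t)$.
\end{corollary}

\begin{proof}
Take $\mu$ as in Theorem \ref{T:main} (with $\mu=(\al)$ if $\la$ is empty), and
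put $n=l(\mu)$ and $v_i=\mu_i-n\al$. Both formulas follow from Lemma
\ref{L:word}, the second by expanding $\Pi_n$ in power sums. The last
assertion is Proposition \ref{P:nonnegative}.
\end{proof}

\section{Analysis of words on $\Lambda^0\oplus\Lambda^1$}

In this section $\al\geq2$ and $\ep=2\al-2$. We use two auxiliary operators,
\[
B(z)=E^{\al-1}(z)=\sum_kB_kz^k,\qquad C(z)=E^{-1}(z)=\sum_kC_kz^k .
\]
Up to lattice factors, $A(z)$ and $C(z)$ are the two screening currents of the
Virasoro algebra \cite{DF}. The following relations are the usual consequences
of operator product expansions.

\begin{lemma}\label{L:commute}
For all integers $k,l$,
\begin{align}
A_kB_l&=B_{l-\ep}A_{k+\ep},\label{E:AB}\\
A_kC_l&=C_{l+2}A_{k-2}+\frac{\al l+k+\al-1}{\al-1}\,B_{k+l}.\label{E:AC}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{E:normal}, both $z^\ep A(z)B(w)$ and $w^\ep B(w)A(z)$ are equal to
$(z-w)^\ep:A(z)B(w):$. This gives \eqref{E:AB}.

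Let $Y(z,w)=\,:A(z)C(w):\,=\sum Y_{a,b}z^aw^b$. The difference of the two
expansions of $(z-w)^{-2}$ gives
\[
z^{-2}A(z)C(w)-w^{-2}C(w)A(z)=\sum_{j\in\mathbb Z}(j+1)w^jz^{-j-2}\,Y(z,w).
\]
Taking the coefficient of $z^{k-2}w^l$, we get
\[
A_kC_l-C_{l+2}A_{k-2}=\sum_b(l+1-b)Y_{k+l-b,\,b},
\]
and the sum is finite on each element of $\Lambda$. Now $Y(z,z)=B(z)$ and
$(w\partial_wY)(z,z)=-(\al-1)^{-1}zB'(z)$. So the sum equals
$\big(l+1+\frac{k+l}{\al-1}\big)B_{k+l}$.
\end{proof}

For a word $G$ of length $\ell$, let $G^{(i)}$ be the word obtained by
lowering each of its indices by $i\ep$. By \eqref{E:AB},
\begin{equation}\label{E:pass}
G^{(i)}B_{n_1}\cdots B_{n_i}=B_{n_1-\ep\ell}\cdots B_{n_i-\ep\ell}\,G .
\end{equation}
Thus a word can be made to act to the right of a product of modes of $B(z)$.
The only effect on that product is a shift determined by the length of the
word.

We say that a word $G$ of degree zero has \emph{ratio} $\tau$ if $G.1=c\neq0$
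and $Gp_1=c\tau p_1$. Under composition, ratios multiply and lengths add. By
\eqref{E:insert} and \eqref{E:vacuum}, $\Phi_n(1)p_1=(1-2\kappa_{(1)}(n))p_1$.
So $\Phi_n(1)$ is a multiple of a word of length $n$ and ratio
\begin{equation}\label{E:rho}
\rho(n)=-\frac{\al n+\al-1}{\al n-\al+1}.
\end{equation}

The next lemma produces modes of $B(z)$ from words.

\begin{lemma}\label{L:split}
Let $N\geq1$, and put
\[
x=\al(N+2),\qquad M=N+5-3\al,\qquad
\omega(x)=\frac{x-\al}{(\al+1)(x-3\al+2)} .
\]
There is a nonzero multiple $Z_N$ of a word of length $N+3$ such that
\[
Z_N.1=B_M.1,\qquad
Z_Np_1=\omega(x)\Big((3\al-1)B_Mp_1+4\,\frac{x+1}{x}\,B_{M+1}.1\Big).
\]
\end{lemma}

\begin{proof}
We show that a multiple of $A_{2-3\al}A_{2-\al}A_{\al+1}\Phi_N(e_N)$ has these
properties. Let $\kappa=\kappa_{(1^N)}(N)$, so that
$\Phi_N(e_N).1=\kappa e_N$. In $N$ variables $e_1e_N=P_{(2,1^{N-1})}$. Hence
\eqref{E:insert}, \eqref{E:vacuum} and \eqref{E:pieri} give
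\begin{align*}
\Phi_N(e_N)p_1
&=\kappa\Big(p_1e_N-2\,\frac{\al N+1}{\al N-\al+2}\,P_{(2,1^{N-1})}\Big)\\
&=-\kappa\,\frac{x-\al}{x-3\al+2}\Big(p_1e_N-\frac2\al e_{N+1}\Big).
\end{align*}
On the other hand, $C_N.1=(-1)^Ne_N$ and
$C_Np_1=(-1)^N(p_1e_N-\frac2\al e_{N+1})$. So, up to the common factor
$(-1)^N\kappa$, the operator $\Phi_N(e_N)$ acts by
\begin{equation}\label{E:column}
1\mapsto C_N.1,\qquad p_1\mapsto-(\al+1)\,\omega(x)\,C_Np_1 .
\end{equation}

Next we move $C_N$ to the left through $A_{\al+1}$, $A_{2-\al}$ and
$A_{2-3\al}$. In these three applications of \eqref{E:AC} the numerator
$\al l+k+\al-1$ equals $x$, $x+1$ and $x+1$. Moving the resulting modes of
$B(z)$ to the left by \eqref{E:AB}, we obtain
\begin{multline}\label{E:three}
A_{2-3\al}A_{2-\al}A_{\al+1}C_N=C_{N+6}A_{-3\al}A_{-\al}A_{\al-1}\\
+\frac{x}{\al-1}B_MA_{-\al}A_\al
+\frac{2(x+1)}{\al-1}B_{M+1}A_{-\al}A_{\al-1}.
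\end{multline}
The first term on the right kills $1$ and $p_1$, because the word in it has
degree $-3\al-1$. Put $b=(-1)^\al\binom{2\al}{\al}$. By Lemma \ref{L:word},
$A_{-\al}A_\al=b\,\Phi_2(1)$. By \eqref{E:rho}, this word sends $1$ to $b$ and
$p_1$ to $-b\frac{3\al-1}{\al+1}p_1$. The word $A_{-\al}A_{\al-1}$ kills $1$.
It sends $p_1$ to the coefficient of $z_1^{\al-1}z_2^{-\al}$ in
$-2(z_1^{-1}+z_2^{-1})(1-z_1/z_2)^{2\al}$, which is $-2b/(\al+1)$. Combining
\eqref{E:column} with \eqref{E:three} and dividing by $bx/(\al-1)$ gives the
result.
\end{proof}

Because of the shift in \eqref{E:pass}, we need words whose ratio and length
are both prescribed. Put
\[
g=8\al^2(\al+1),\qquad K=6(2\al+1)^g,\qquad W=6\al\ep g .
\]

\begin{lemma}\label{L:ratio}
\textup{(a)} Let $u<u'$ be positive integers, both congruent to $1$ modulo
$2\al$, and let $J=(u'-u)/(2\al)$. There is a word of ratio $u'/u$ and length
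$J(u+\al J+\al-2)$. This length is less than $u'^2$.

\textup{(b)} Every sufficiently large multiple of $g$ is the length of a word
of ratio $(2\al+1)^g$.
\end{lemma}

\begin{proof}
(a) For $u=\al m+1$ with $m\geq0$, formula \eqref{E:rho} gives
\[
\rho(m+1)\,\rho\big((\al-1)(m+2)\big)
=\frac{\al m+2\al-1}{\al m+1}\cdot\frac{\al m+2\al+1}{\al m+2\al-1}
=\frac{u+2\al}{u}.
\]
The corresponding word has length $m+1+(\al-1)(m+2)=u+2\al-2$. Compose these
words for $u,u+2\al,\dots,u'-2\al$. The bound holds because there are $J<u'$
of them, each of length less than $u'$.

(b) For an integer $y\geq0$ apply (a) with $u=1+2\al y$ and $u'=(2\al+1)u$.
This gives a word of ratio $2\al+1$ and length $\phi(y)=u((\al+1)u+\al-2)$.
Here $\phi$ is a quadratic polynomial with integer coefficients and leading
coefficient $g/2$, so
\[
\phi(y+y')+\phi(y-y')=2\phi(y)+gy'^2 .
\]
Let $y$ be a multiple of $g$ and let $0\leq y_1,\dots,y_4\leq y$. Compose the
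eight words with parameters $y\pm y_i$ and $g-8$ words with parameter $0$. The
ratio is $(2\al+1)^g$ and the length is
\[
8\phi(y)+(g-8)\phi(0)+g(y_1^2+y_2^2+y_3^2+y_4^2).
\]
This is a multiple of $g$, since $\phi(y)\equiv\phi(0)\pmod g$. By Lagrange's
theorem the sum of four squares takes every integer value in $[0,y^2]$. As
$\phi(y+g)-\phi(y)=O(y)$, the ranges obtained for $y$ and $y+g$ overlap when
$y$ is large.
\end{proof}

The next proof uses the familiar fact that $Y^6-1$ and $Y^6$ are consecutive
integers which split into small factors (cf. \cite{BW}).

\begin{lemma}\label{L:length}
Let $\theta>K$ be rational. Write $\theta/K=u/w$ with coprime positive
integers $u,w$, and assume that $W\mid u$. Let $N^*$ be an integer with
$N^*\equiv-2\pmod{\ep g}$. Then there are arbitrarily large multiples $\ell$
of $g$ with the following property. For $N=N^*+\ep\ell$ and $x=\al(N+2)$, we
have $u\mid x$, and there is a word of length $\ell$ and ratio
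$\theta(x+1)/x$.
\end{lemma}

\begin{proof}
Since $w$ is prime to $W$, there are arbitrarily large integers $y$ with
$wy\equiv1\pmod W$. Put $Y=1+uy$, $x=Y^6-1$ and $N=x/\al-2$. Then $u\mid x$,
so $N\equiv-2\pmod{\ep g}$, and $\ell=(N-N^*)/\ep$ is a multiple of $g$. We
have
\[
\theta\,\frac{x+1}{x}=(2\al+1)^g\cdot\frac{Y}{wy}\cdot\frac{Y}{(Y+1)/2}\cdot
\frac{Y^2}{(Y^2+Y+1)/3}\cdot\frac{Y^2}{Y^2-Y+1}.
\]
Each of the four fractions exceeds $1$; for the first this follows from $u>w$.
Their numerators and denominators are integers congruent to $1$ modulo
$2\al g$, because $Y\equiv wy\equiv1\pmod W$ and $2\al g$ divides $W/6$. By
Lemma \ref{L:ratio}(a), in which $g\mid J$, their product is the ratio of a
word whose length $\ell'$ is a multiple of $g$ and is less than $4Y^4$. But
$\ell\sim Y^6/(\al\ep)$. So $\ell-\ell'$ is a large multiple of $g$ when $y$
is large, and Lemma \ref{L:ratio}(b) supplies a word of this length for the
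remaining factor $(2\al+1)^g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:family}]
(1) \emph{The vectors $u_i$.} Fix integers $n_1>\cdots>n_L\geq1$ with
\begin{equation}\label{E:classes}
n_i\equiv3-3\al-\ep(L-i)\pmod{\ep g},
\end{equation}
and put
\[
u_i=B_{n_1}\cdots B_{n_i+1}\cdots B_{n_L}.1\quad(i\leq L),\qquad
u_{L+1}=B_{n_1}\cdots B_{n_L}p_1 .
\]
All of them have degree $D=1+\sum n_i$. The coefficients $b_1,b_2,\dots$ of
$\Omega(z)^{\al-1}$ freely generate $\Lambda$, since $\al\neq1$. By
\eqref{E:normal}, for a partition $\nu$ the vector
$B_{\nu_1}B_{\nu_2}\cdots.1$ equals $b_\nu=b_{\nu_1}b_{\nu_2}\cdots$ plus a
combination of the $b_{\nu'}$ with $\nu'>\nu$. So these vectors are linearly
independent. As $B_1.1=(\al-1)p_1$, the $u_i$ are nonzero multiples of such
vectors for distinct partitions. Hence they are linearly independent.

(2) \emph{A product with $L$ stages.} Let $N_1,\dots,N_L$ be positive
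integers, put $x_i=\al(N_i+2)$, and let $G_i$ be a word of length $\ell_i$ and
ratio $\tau_i$. Start with $p_1=\al^{-1}A_1.1$. At stage $i=1,\dots,L$ apply
first $Z_{N_i}^{(i-1)}$ and then $G_i^{(i)}$.

Before stage $i$, every term is a product of $i-1$ modes of $B(z)$ applied to
$1$ or to $p_1$, and exactly one term ends in $p_1$. By \eqref{E:pass}, stage
$i$ shifts these modes, in the same way in all terms, and applies $Z_{N_i}$ to
the final $1$ or $p_1$. By Lemma \ref{L:split} this appends one mode of
$B(z)$. It also splits the term ending in $p_1$ into a term ending in $p_1$
and a term ending in $1$, whose new index is larger by one. Then $G_i$
multiplies the term ending in $p_1$ by $\tau_i$, relative to all the others.

The mode created at stage $i$ is shifted by $G_i$ and by all later stages.
Suppose that
\begin{equation}\label{E:positions}
N_i=N_i^*+\ep\ell_i,\qquad\text{where}\quad
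N_i^*=n_i+3\al-5+\ep\sum_{j>i}(N_j+3+\ell_j).
\end{equation}
Then its final index is $n_i$, or $n_i+1$ in the term that was split off at
stage $i$. Therefore the result is a nonzero multiple of
$\sum_{i=1}^{L+1}s_i\beta_iu_i$, where $s_1=1$, $\beta_{L+1}=1$, and
\[
s_{i+1}=(3\al-1)\,\omega(x_i)\,\tau_i\,s_i,\qquad
\beta_i=4\,\omega(x_i)\,\frac{x_i+1}{x_i}\qquad(i\leq L).
\]
Comparing the quotients of consecutive coefficients, we see that this vector
is proportional to $\sum t_iu_i$ provided that, for $1\leq i\leq L$,
\begin{equation}\label{E:tau}
\tau_i=\theta_i\,\frac{x_i+1}{x_i},\qquad\text{where}\quad
\theta_i=\frac{1}{3\al-1}\cdot\frac{t_{i+1}}{t_i}\cdot\frac{4}{\beta_{i+1}} .
\end{equation}

(3) \emph{Choice of the stages.} With $q$ running over the primes dividing
$W$, put
\[
K_0=3\al K,\qquad c_1=\max_q\ord_q\big(\al(3\al-1)K\big),\qquad
c_0=Lc_1+\max_q\ord_qW .
\]
Let the $t_i$ satisfy the hypotheses of Lemma \ref{L:family}. Both $N_i^*$ and
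$\theta_i$ depend only on the stages $j>i$. So we can solve
\eqref{E:positions} and \eqref{E:tau} in the order $i=L,L-1,\dots,1$, by
applying Lemma \ref{L:length} with $\theta=\theta_i$ and $N^*=N_i^*$. Each
time we take $\ell_i$ so large that $N_i\geq1$ and $0<\beta_i\leq4$. This is
possible because $\beta_i\to4/(\al+1)$ as $x_i\to\infty$. It remains to check
the three hypotheses of Lemma \ref{L:length} at step $i$, assuming that the
stages $j>i$ have been chosen in this way.

First, $g\mid\ell_j$ and $N_j\equiv-2\pmod{\ep g}$ for $j>i$. Hence
$\ep(N_j+3+\ell_j)\equiv\ep\pmod{\ep g}$, and \eqref{E:classes} gives
$N_i^*\equiv-2\pmod{\ep g}$.

Second, $0<\beta_{i+1}\leq4$ and $t_{i+1}>3\al Kt_i$ imply $\theta_i>K$.

Third, fix a prime $q\mid W$. Put $\eta_j=\ord_q(\theta_j/K)$ for
$i\leq j\leq L$, and $\eta_{L+1}=0$. For $i<j\leq L$, Lemma \ref{L:length}
gives $\ord_qx_j\geq\eta_j$ and $W\mid x_j$. Since $q$ divides $W/\al$, it
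follows that $\ord_q(x_j+1)=0$ and $\ord_q(x_j-\al)=\ord_q\al$. From
\[
\frac4{\beta_j}=\frac{(\al+1)(x_j-3\al+2)\,x_j}{(x_j-\al)(x_j+1)}
\]
we get $\ord_q(4/\beta_j)\geq\eta_j-\ord_q\al$. The last inequality holds for
$j=L+1$ as well. By \eqref{E:tau},
\[
\eta_{j-1}\geq\ord_q(t_j/t_{j-1})+\eta_j-c_1\qquad(i<j\leq L+1).
\]
Adding these inequalities yields
$\eta_i\geq\ord_q(t_{L+1}/t_i)-Lc_1\geq\ord_qW$. So $W$ divides the numerator
of $\theta_i/K$.

Thus all the stages can be chosen, and $\sum t_iu_i$ is realizable. This
proves Lemma \ref{L:family} and completes the proof of Theorem \ref{T:main}.
\end{proof}

\end{document}
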